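```latex
\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fB}{\mathfrak B}
\newcommand{\hR}{\widehat R}
\newcommand{\hPhi}{\widehat\Phi}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Classification of finite group actions on Cuntz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L35, 46L55, 46L80, 19K35, 20C25}

\begin{abstract}
Outer actions of a finite group $G$ on $\cO_n$, $2\le n\le\infty$, in the
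equivariant bootstrap class are classified up to conjugacy by an Euler class in
a completed twisted representation ring, an action on $\cO_2$, and finitely many
$p$-adic functionals on $K$-theory. The range of the invariant is determined. If
every element of $G$ has prime power order, in particular if $G$ is a $p$-group,
the invariant is purely algebraic.
\end{abstract}
\maketitle

Let $G$ be a finite group and let $2\le n\le\infty$. An action $\alpha$ of $G$
on the Cuntz algebra $\cO_n$ is \emph{outer} if no $\alpha_g$ with $g\ne1$ is
inner. Several classes of such actions have been classified up to conjugacy.
Izumi \cite{Izumi} treated Rokhlin actions and certain approximately
representable ones, and Goldstein and Izumi \cite{GI} treated quasi-free actions
on $\cO_\infty$. For $n<\infty$, Gabe \cite{Gabe} showed that the quasi-free
action $\alpha^\pi$ of a faithful representation $\pi$ is determined by the
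element $1-[\pi]$ of the representation ring $R(G)$, up to units.

For general outer actions, the dynamical Kirchberg--Phillips theorem \cite{GS}
leaves a problem in equivariant $KK$-theory. As far as we know, that problem has
been solved only in two situations. For groups of prime order, Meyer
\cite{Meyer} used K\"ohler's universal coefficient theorem \cite{Kohler} to
treat the stabilised Cuntz algebras. For arbitrary finite groups, Meyer and
Nadareishvili \cite{MNa} treated actions on whose equivariant $K$-theory $|G|$
is invertible. The theorem below does not assume that the action is quasi-free,
and it imposes no relation between $n$ and $|G|$. For every finite group it
reduces the classification on $\cO_n$ to that on $\cO_2$. When all elements have
prime power order it gives a complete algebraic list of the actions. This covers
all $p$-groups, as well as $S_3$, $S_4$, $A_5$, $A_6$ and $\mathrm{PSL}_2(7)$.

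As in \cite{Meyer,MNa}, we consider \emph{bootstrap} actions, meaning those that
are $KK^G$-equivalent to an action on a separable type I $C^*$-algebra.
Quasi-free actions are bootstrap. A proof that this condition is automatic, even
for $\cO_2$ and the groups of order $2$ and $3$, would solve the UCT problem
\cite{BS}.

For $\omega\in H^2(G,\T)$, let $R_\omega(G)$ be the Grothendieck group of
projective representations with a fixed cocycle in the class $\omega$. Let
$\hR_\omega(G)$ be its completion at the augmentation ideal of $R(G)=R_0(G)$.
Dimension extends to a map $\dim\colon\hR_\omega(G)\to\Z$. If $G$ is a
$p$-group, then $\hR_\omega(G)$ consists of the elements of
$\Z_p\otimes R_\omega(G)$ whose dimension is an integer.

Let $\cC$ be a set of representatives for the conjugacy classes of non-trivial
cyclic subgroups of prime power order. If $C\in\cC$ has order $p^k$ and $\zeta$
is a primitive $p^k$-th root of unity, evaluation of characters at a generator
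of $C$ maps $R(C)$ to
\[
R_C=\Z[\tfrac1p,\zeta]\ \subseteq\ F_C=\Q_p(\zeta).
\]
The group $W_C=N_G(C)/C$ acts on both rings, and we put
$\Lambda_C=R_C\rtimes W_C$. A $G$-$C^*$-algebra $X$ gives a $\Z/2$-graded
$\Lambda_C$-module
\[
\Phi^C_*(X)=R_C\otimes_{R(C)}K^C_*(X),
\]
which has a $W_C$-fixed element $[1]$ if $X$ is unital. Every $\omega$ is
trivial on $C$. Hence the $\Lambda_C$-module
$F_C^\omega=F_C\otimes_{R(C)}R_{-\omega}(C)$ is one-dimensional over $F_C$, and
each $f\in\hR_\omega(G)$ has a character value $f(C)\in F_C$ at the generator.
This value is well defined if $\omega=0$, and in general it is defined up to a
root of unity.

\begin{definition*}
For $n<\infty$, a \emph{datum of type $n$} consists of
\begin{enumerate}
\item[(a)] a class $\omega\in H^2(G,\T)$ and an element $f\in\hR_\omega(G)$ with
$\dim f=n-1$, called the \emph{Euler class};
\item[(b)] an outer bootstrap action $\beta$ of $G$ on $\cO_2$;
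\item[(c)] for each $C\in\cC$ with $f(C)=0$, two $\Lambda_C$-linear maps
\[
\varphi^C_0\colon\Phi^C_0(\beta)\to F_C,\qquad
\varphi^C_1\colon\Phi^C_1(\beta)\to F^\omega_C,
\qquad\text{with }\varphi_0^C[1]=1.
\]
\end{enumerate}
Two data are \emph{equivalent} if $\omega=\omega'$ and there are an element
$u\in\hR(G)$ of dimension $1$ and a conjugacy $\theta$ from $\beta$ to $\beta'$
such that
\[
f=uf',\qquad \varphi_0'^{\,C}\theta_*=\varphi^C_0,\qquad
\varphi_1'^{\,C}\theta_*=u(C)\,\varphi^C_1 .
\]
A \emph{datum of type $\infty$} consists of $\beta$ and a map $\varphi_0^C$ as
in (c) for every $C\in\cC$. Two such data are equivalent if some conjugacy
intertwines these maps.
\end{definition*}

\begin{theorem*}
Let $G$ be a finite group and let $2\le n\le\infty$.
\begin{enumerate}
\item The conjugacy classes of outer bootstrap actions $\alpha$ of $G$ on
$\cO_n$ are in bijection with the equivalence classes of data of type $n$. If
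$\beta$ belongs to the datum of $\alpha$, then
$(\Phi^C_*(\beta),[1])\cong(\Phi^C_*(\alpha),[1])$ for all $C\in\cC$.
\item Suppose that every element of $G$ has prime power order. Then $\beta$ may
be replaced by the family $(\Phi^C_*(\beta),[1])_{C\in\cC}$, and conjugacies
$\theta$ by isomorphisms of such families. Every family of countable
$\Z/2$-graded $\Lambda_C$-modules with distinguished $W_C$-fixed elements of
degree $0$ occurs.
\end{enumerate}
\end{theorem*}

\begin{corollary*}
Suppose that every element of $G$ has prime power order, and that $n=\infty$ or
$n-1$ is prime to $|G|$. Two outer bootstrap actions of $G$ on $\cO_n$ are
conjugate if and only if, for each $C\in\cC$, their graded
$R(C)\rtimes W_C$-modules $K^C_*(\cO_n)$ are isomorphic by a map preserving
$[1]$.
\end{corollary*}

The proof cuts an action into a free part, which gives (a), and a
non-equivariantly trivial part, which gives (b). The maps in (c) record how the
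two parts are glued. We first set up this decomposition and then prove three
lemmas.

We work in the triangulated category $KK^G$ of separable $G$-$C^*$-algebras
\cite{MNe}, write $\simeq$ for isomorphism in it, and identify $\Sigma^2$ with
the identity. Two compatible maps between exact triangles can always be
completed by a third, and the third is invertible if the first two are. We refer
to this as \emph{filling in}. A subcategory is \emph{localising} if it is closed
under suspensions, cones and countable direct sums. By \cite{MNa}, the class
$\fB^G$ of bootstrap actions is the localising subcategory generated by the
algebras $\Ind_H^G\C$ with $H\le G$ cyclic.

A \emph{pointed object} is a pair $(X,\iota)$ with $\iota\in KK^G(\C,X)$. Unital
algebras are pointed by their units. By \cite[Proposition 3.15, Corollary
6.4]{GS}, every pointed $KK^G$-equivalence between outer actions on unital
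Kirchberg algebras is the class of a conjugacy. By \cite[Theorem 2.1]{Meyer},
every separable nuclear $G$-$C^*$-algebra is $KK^G$-equivalent to an outer
action on a stable Kirchberg algebra $B$. The algebra $B^G$ is purely infinite,
simple and Morita equivalent to $B\rtimes G$. So any class in $K_0^G(B)$ comes
from a non-zero invariant projection, and cutting down by this projection makes
it the class of the unit. Together with the Kirchberg--Phillips theorem this
gives the following translation.
\begin{itemize}
\item[$(*)$] Conjugacy classes of outer bootstrap actions on $\cO_n$ correspond
to isomorphism classes of pointed objects $(X,\iota)$ of $\fB^G$ with
\[
(K_0(X),[\iota],K_1(X))\cong(K_0(\cO_n),[1],0).
\]
\end{itemize}

The following decomposition is standard, see \cite{MNe,AK}. Let $E_k$ be the
$k$-skeleton of a model of $EG$ with finite skeleta. The algebra $C(E_k)$ is
built from finitely many copies of the self-dual object $\Ind_1^G\C$, so it has
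a dual. Let $P$ be the homotopy colimit of these duals. It lies in the
localising subcategory $\cP$ generated by $\Ind_1^G\C$. The Milnor sequence
gives surjections
\begin{equation}\label{eq:milnor}
KK^G(P,X)\longrightarrow\varprojlim K_0^G(C(E_k)\otimes X).
\end{equation}
The units of the algebras $C(E_k)$ lift to a morphism $P\to\C$, which is a
non-equivariant equivalence because $EG$ is contractible. Let $N$ be its cone.
Writing $PX=P\otimes X$ and $NX=N\otimes X$, we obtain natural triangles
\begin{equation}\label{eq:triangle}
PX\xrightarrow{\ \varepsilon\ }X\xrightarrow{\ \eta\ }NX
\xrightarrow{\ \delta\ }\Sigma PX .
\end{equation}
If $Y$ is non-equivariantly zero, then $KK^G_*(PX,Y)=0$ and $PY\simeq0$, since
the same holds with $\Ind_1^G\C$ in place of $P$. Thus $P$ turns non-equivariant
equivalences into equivalences, and
\[
KK^G(PX,PX')=KK^G(PX,X'),\qquad KK^G(NX,NX')=KK^G(X,NX').
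\]
Let $\cN$ consist of the objects of $\fB^G$ that are non-equivariantly zero. By
$(*)$, its pointed objects are the outer bootstrap actions on $\cO_2$. For
$X\in\fB^G$, the triangle \eqref{eq:triangle} is the unique one with middle term
$X$, first term in $\cP$ and third term in $\cN$. It is compatible with
restriction to subgroups.

Let $\C_\omega$ be a matrix algebra on which $G$ acts by conjugation with a
projective representation of class $-\omega$. Then
$KK^G(\C_\omega,\C)=R_\omega(G)$ and
$\C_\omega\otimes\C_{\omega'}\simeq\C_{\omega+\omega'}$. The Atiyah--Segal
completion theorem \cite{AS}, in its twisted form \cite{Lahtinen}, says that
\begin{equation}\label{eq:AS}
KK^G_0(P\C_\omega,P\C_{\omega'})=\hR_{\omega-\omega'}(G),\qquad
KK^G_1(P\C_\omega,P\C_{\omega'})=0 .
\end{equation}
Forgetting the action corresponds to taking the dimension. In particular, the
equivalences are exactly the elements of dimension $\pm1$. If $\hR_\omega(G)$
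has an element of dimension $d$, then so does $R_\omega(G)$, and taking
determinants shows that $d\omega=0$. Hence $P\C_\omega\simeq P\C_{\omega'}$ only
if $\omega=\omega'$.

The first lemma produces the Euler class. Its topological input, the absence of
higher twists of $K$-theory over $BG$, is due to G\'omez \cite{Gomez}. We
include the short argument.

\begin{lemma}\label{lem:line}
Let $L$ be a separable nuclear $G$-$C^*$-algebra that is $KK$-equivalent to
$\C$, and suppose that $G$ acts trivially on $K_0(L)$. Then
$PL\simeq P\C_\omega$ for some $\omega\in H^2(G,\T)$.
\end{lemma}

\begin{proof}
By the realisation theorem quoted above, we may assume that the underlying
algebra of $L$ is $D=\cO_\infty\otimes\mathcal K$. We use three results of
Dadarlat and Pennig \cite{DP1,DP2}. The identity component $\Aut_0(D)$ consists
of the automorphisms acting trivially on $K_0(D)$. The space $B\Aut_0(D)$ is
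equivalent to $BBU_\otimes$. Finally, the map
$K(\Z,3)=B\Aut(\mathcal K)\to B\Aut_0(D)$ is an isomorphism on $\pi_3$, the
lowest non-zero homotopy group. So there is an exact sequence of groups
\[
bsu_\otimes^1(BG)\longrightarrow[BG,B\Aut_0(D)]\longrightarrow H^3(G,\Z)
\cong H^2(G,\T).
\]

We claim that the first group is zero. The groups $H^i(G,\Z)$ are finite for
$i>0$, so this can be checked one prime at a time. After localisation at any
prime, the spectrum $bsu_\otimes$ is equivalent to $bsu=\tau_{\ge4}KU$
\cite{AP}. In the exact sequence
\[
K^0(BG)\to(\tau_{\le2}KU)^0(BG)\to bsu^1(BG)\to K^1(BG),
\]
the last group vanishes by \cite{AS}. The second group is an extension of
$H^0(G,\Z)$ by $H^2(G,\Z)$, so line bundles show that the first map is onto.
This proves the claim.

A bundle over $BG$ with structure group $\Aut_0(D)$ is therefore determined by
its class in $H^2(G,\T)$. Give $D$ the trivial action. The class of
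$EG\times_G(D\otimes\C_\omega)$ is its Dixmier--Douady class, which is $\omega$
up to a universal sign. So for a suitable $\omega$ this bundle is isomorphic to
$EG\times_GL$. We obtain equivariant $C(E_k)$-linear isomorphisms
\[
C(E_k)\otimes D\otimes\C_\omega\cong C(E_k)\otimes L,
\]
compatible as $k$ varies. After tensoring with $\C_{-\omega}$, they carry the
generator of $K_0(D)$ to compatible classes in
$K_0^G(C(E_k)\otimes L\otimes\C_{-\omega})$ that restrict to a generator at each
point. By \eqref{eq:milnor}, these classes lift to a morphism
$P\to L\otimes\C_{-\omega}$ that is a non-equivariant equivalence. Tensoring it
with $P\C_\omega$ gives $P\C_\omega\simeq PL$.
\end{proof}

To describe the gluing map $\delta$, put
\[
\hPhi^C_*(X)=R_C\otimes_{R(C)}KK^C_*(P,X),\qquad C\in\cC,
\]
and let $\rho\colon\Phi^C_*(X)\to\hPhi^C_*(X)$ be induced by $P\to\C$. Since
$R_C$ is flat over $R(C)$, both $\Phi^C_*$ and $\hPhi^C_*$ are homological
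functors. Clearly $\hPhi^C_*(PX)=\hPhi^C_*(X)$.

Let $H\le G$ be cyclic, and let $t$ generate its character group. In $KK^H$, the
homotopy colimit of $\C\xrightarrow{1-t}\C\xrightarrow{1-t}\cdots$ is
non-equivariantly zero. By Bott periodicity, the cone of $1-t$ is a suspension
of $C(\T)$ with the free rotation action. Uniqueness of \eqref{eq:triangle}
therefore identifies this homotopy colimit with $N$. Consequently
$K^H_*(NX)=K_*^H(X)[(1-t)^{-1}]$, and $\Phi^C_*(NX)=\Phi^C_*(X)$ for $C\in\cC$.

Apply $KK^H_*(-,\Sigma PX)$ to the triangle $P\to\C\to N\to\Sigma P$ and invert
$1-t$. The terms $K_*^H(PX)$ disappear, and we get
\begin{equation}\label{eq:tate}
KK_*^H(N,\Sigma PX)\cong KK^H_*(P,X)[(1-t)^{-1}].
\end{equation}
This is a module over the $\Q$-algebra
\begin{equation}\label{eq:fields}
\hR(H)[(1-t)^{-1}]=\Z[[1-t]][(1-t)^{-1}]/(t^{|H|}-1)=\prod_C F_C ,
\end{equation}
where $C$ runs over the non-trivial subgroups of $H$ of prime power order. To
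see the last equality, note that for $d>1$ the $d$-th cyclotomic polynomial is a
unit in $\Z[[1-t]]$ unless $d$ is a power of a prime $p$. In that case the
quotient by it is $\Z_p[\zeta_d]$. This rationality of Tate $K$-theory goes back
to Greenlees and May \cite{GM}.

In particular, $\hPhi^C_*(X)$ is a module over the semisimple algebra
$\Q\otimes\Lambda_C$, so it is an \emph{injective} $\Lambda_C$-module. By
\eqref{eq:AS}, we have $\hPhi_0^C(\C_\omega)=F_C^\omega$ and
$\hPhi^C_1(\C_\omega)=0$.

For $Y\in\cN$ we have $K^C_*(Y)=KK^C_*(N,Y)$. By \eqref{eq:tate}, composition
with a morphism $\xi\colon Y\to\Sigma PX$ thus induces $\Lambda_C$-linear maps
\[
\xi_\#\colon\Phi^C_*(Y)\to\hPhi^C_*(X).
\]
Naturality of \eqref{eq:triangle} gives $\delta_\#=\rho$, once the sign of
\eqref{eq:tate} in odd degree is chosen accordingly.

We also need an elementary splitting. For $C\le H$, let $q_C\in R(H)[1/|H|]$ be
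the idempotent whose character is the indicator function of the generators of
$C$. Let $V$ be an object of $KK^G$, put $U^H=KK^H_*(N,V)$, and suppose that
$|H|$ acts invertibly on $U^C$ for all $C\le H$. Then restriction gives an
isomorphism
\begin{equation}\label{eq:split}
U^H=\bigoplus_{C\le H}q_CU^H\ \cong\ \bigoplus_{C\le H}(q_CU^C)^H .
\end{equation}
Indeed, restriction followed by induction is multiplication by $[\ell^2(H/C)]$,
which acts as $|H/C|$ on $q_CU^H$. Induction followed by restriction is
$\sum_{h\in H/C}h$.

\begin{lemma}\label{lem:glue}
For $Y\in\cN$ and any $X$, the map $\xi\mapsto\xi_\#$ is a bijection
\[
KK^G(Y,\Sigma PX)\longrightarrow
\prod_{C\in\cC}\Hom_{\Lambda_C}\big(\Phi^C_*(Y),\hPhi^C_*(X)\big),
\]
where the homomorphisms on the right preserve the degree.
\end{lemma}

\begin{proof}
Since $\hPhi^C_*(X)$ is injective, both sides are cohomological functors of $Y$.
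Both turn countable sums into products. As $Y\simeq NY$, it suffices to treat
$Y=N\otimes\Ind_H^G\C$ with $H$ cyclic, and its suspension. The suspension only
exchanges the two degrees, so we consider $Y$ itself.

The left hand side is $KK^H(N,\Sigma PX)$. For the right hand side, note that
$R_C\ot:=R_C$ annihilates no fixed point and every other orbit: precisely,
$R_C\otimes_{R(C)}R(C')=0$ for each proper subgroup $C'$ of $C$. Therefore
\begin{equation}\label{eq:orbit}
\Phi_0^C(Y)=R_C[(G/H)^C],\qquad\Phi^C_1(Y)=0 .
\end{equation}
This module vanishes unless $C$ is conjugate to a subgroup of $H$. In that case
we may choose the representative $C$ inside $H$. Then $(G/H)^C=N_G(C)/H$,
because $H$ has only one subgroup of order $|C|$. Evaluation at the coset $H$
identifies the factor belonging to $C$ with $\hPhi_0^C(X)^H$, and the map of the
lemma becomes restriction,
\[
KK^H(N,\Sigma PX)\longrightarrow\prod_C\hPhi^C_0(X)^H .
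\]
Here $C$ runs over the non-trivial subgroups of $H$ of prime power order. This
is the isomorphism \eqref{eq:split} for $V=\Sigma PX$. Indeed, by
\eqref{eq:tate} and \eqref{eq:fields}, all groups involved are rational,
$q_CU^C=\hPhi^C_*(X)$ for these subgroups, and $q_CU^C=0$ for all others.
\end{proof}

The last lemma refines the universal coefficient theorem of \cite{MNa}, from
which it follows when $G$ is a $p$-group. In general only one prime is inverted
at each $C$. We write $\Phi$ for the family $(\Phi^C_*)_{C\in\cC}$.

\begin{lemma}\label{lem:uct}
Suppose that every element of $G$ has prime power order. Then every family of
countable $\Z/2$-graded $\Lambda_C$-modules is isomorphic to $\Phi(Y)$ for some
$Y\in\cN$. For $Y,Y'\in\cN$, every isomorphism $\Phi(Y)\to\Phi(Y')$ is induced
by an equivalence. Moreover,
\[
KK^G(\C,Y)\cong\prod_{C\in\cC}\Phi^C_0(Y)^{W_C}.
\]
\end{lemma}

\begin{proof}
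Let $C\in\cC$ have order $p^k$. We first show that $\Lambda_C$ is hereditary.
The centraliser of $C$ is a $p$-group, by the assumption on $G$. Hence so is the
kernel of $W_C\to\Aut(C)$. A primitive $p$-th root of unity in $R_C$ has
$\Aut(C)$-trace $-p^{k-1}$, which is a unit. It follows that there is $a\in R_C$
with $\sum_{w\in W_C}w(a)=1$. If $s$ is an $R_C$-linear section of a surjection
of $\Lambda_C$-modules, then $\sum_w w\,a\,s\,w^{-1}$ is a $\Lambda_C$-linear
section. Thus a $\Lambda_C$-module is projective as soon as it is projective
over $R_C$. Since $R_C$ is a Dedekind domain, submodules of free
$\Lambda_C$-modules are projective. In particular, $R_C$ itself is a projective
$\Lambda_C$-module.

Since $(1-t)^{p^k}\in pR(C)$, the prime $p$ is invertible in
$KK^C(N,N)=R(C)[(1-t)^{-1}]$. Every cyclic subgroup $H$ has prime power order,
so \eqref{eq:split} applies to any $V=Y\in\cN$. It gives
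\[
K_*^H(Y)\cong\bigoplus_{1\ne C\le H}\Phi^C_*(Y)^H .
\]
The objects $\Ind_H^G\C$ generate $\fB^G$, so $\Phi(Y)=0$ implies $Y\simeq0$.
Applying this to cones shows that $\Phi$ detects equivalences in $\cN$.

Idempotents split in $KK^G$, so $q_C$ cuts out a summand $S_C$ of $\Ind_C^GN$.
It satisfies $KK^G_*(S_C,Y)=\Phi^C_*(Y)$ for $Y\in\cN$. In the description
\eqref{eq:orbit} of $\Phi^{C'}_0(\Ind_C^GN)$, this idempotent keeps exactly the
cosets $gC$ with $g^{-1}C'g=C$. So $\Phi(S_C)$ is $\Lambda_C$ in degree $0$ at
$C$, and is zero elsewhere. Call a countable sum $S$ of objects $S_C$ and
$\Sigma S_C$ \emph{free}. Then $\Phi(S)$ is an arbitrary family of countable
free graded modules, and
\begin{equation}\label{eq:free}
KK^G(S,Y)=\Hom(\Phi(S),\Phi(Y)),\qquad Y\in\cN .
\end{equation}

A countable family $M$ has a projective resolution of length one. After adding a
free module of countably infinite rank to both terms, it takes the form
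$0\to\Phi(S_1)\to\Phi(S_0)\to M\to0$ with $S_0$ and $S_1$ free. The cone $Y_M$
of the corresponding morphism $S_1\to S_0$ has $\Phi(Y_M)=M$. By
\eqref{eq:free}, any homomorphism $M\to\Phi(Y)$ gives a morphism $S_0\to Y$ that
vanishes on $S_1$. So the homomorphism is induced by a morphism $Y_M\to Y$.
Taking $M=\Phi(Y)$ shows that $Y\simeq Y_M$. Hence every homomorphism
$\Phi(Y)\to\Phi(Y')$ lifts, and lifts of isomorphisms are equivalences.

Finally, $\Phi(N)=(R_C)_C$ is projective. Lifting a splitting shows that $N$ is
a summand of a free object, so \eqref{eq:free} holds with $N$ in place of $S$.
Since $KK^G(\C,Y)=KK^G(N,Y)$, this is the last assertion.
\end{proof}

\begin{proof}[Proof of the theorem]
By $(*)$ we may work with pointed objects. In a datum, we regard $\beta$ as an
object $Y\in\cN$ with a morphism $e\colon N\to Y$, and $\theta$ as an
equivalence respecting $e$. We write $Q=P\C_\omega$ if $n<\infty$. If
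$n=\infty$, read $Q=0$, $f=0$ and $F_C^\omega=0$ throughout, and omit $u$.

\emph{The datum of an action.} Let $(X,\iota)$ be an action on $\cO_n$. Suppose
first that $n<\infty$, and let $L\to\C\to X\to\Sigma L$ be the mapping cone
triangle of the unital inclusion. The algebra $L$ is nuclear and satisfies the
UCT. We have $K_1(L)=0$, and $L\to\C$ identifies $K_0(L)$ with $(n-1)\Z$. In
particular $G$ acts trivially on $K_0(L)$. Lemma~\ref{lem:line} gives an exact
triangle
\begin{equation}\label{eq:presentation}
Q\xrightarrow{\ f\ }P\xrightarrow{\ P\iota\ }PX
\xrightarrow{\ \partial\ }\Sigma Q .
\end{equation}
By \eqref{eq:AS}, $f$ is an element of $\hR_\omega(G)$ of dimension $\pm(n-1)$.
We choose the equivalence $Q\simeq PL$ so that the sign is positive. If
$n=\infty$, then $\iota$ is a non-equivariant equivalence, and
\eqref{eq:presentation} holds with $Q=0$.

Applying $\hPhi^C_*$ to \eqref{eq:presentation} gives the exact sequence
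\begin{equation}\label{eq:four}
0\to\hPhi_1^C(X)\xrightarrow{\ \partial_*\ }F^\omega_C
\xrightarrow{\ f(C)\ }F_C\xrightarrow{\ \iota_*\ }\hPhi^C_0(X)\to0 .
\end{equation}
Thus $\hPhi^C_*(X)=0$ if $f(C)\ne0$, while $\partial_*$ and $\iota_*$ are
isomorphisms if $f(C)=0$. The datum of $X$ consists of $\omega$ and $f$, the
pointed object $(Y,e)=(NX,N\iota)$, and the maps
\[
\varphi^C_0=\iota_*^{-1}\rho,\qquad\varphi_1^C=\partial_*\rho
\qquad\text{for }f(C)=0 .
\]
Naturality of $\rho$ gives $\varphi^C_0[1]=1$, and we have already seen that
$\Phi^C_*(NX)=\Phi^C_*(X)$.

Let $x\colon X\to X'$ be a pointed equivalence, and choose any triangles
\eqref{eq:presentation} for $X$ and $X'$. Filling in gives an equivalence
$u\colon Q\to Q'$ with $f'u=f$ and $\partial'\circ Px=\Sigma u\circ\partial$.
Then $\omega=\omega'$ and $\dim u=1$, and the pair $(u,Nx)$ is an equivalence of
data. So the class of the datum depends only on the conjugacy class of the
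action.

\emph{Injectivity.} Suppose that $(u,\theta)$ is an equivalence between the data
of $X$ and $X'$. Since $\dim u=1$, the morphism $u\colon Q\to Q$ is invertible.
Filling in between the triangles \eqref{eq:presentation} gives an equivalence
$a\colon PX\to PX'$ with
\[
a\circ P\iota=P\iota',\qquad \partial'a=\Sigma u\circ\partial .
\]
By \eqref{eq:four}, the conditions on $\varphi_0^C$ and $\varphi^C_1$ now say
that $a_*\rho=\rho\,\theta_*$ for every $C\in\cC$. Lemma~\ref{lem:glue} yields
$\Sigma a\circ\delta=\delta\theta$. Filling in between the triangles
\eqref{eq:triangle} gives an equivalence $x\colon X\to X'$ with
$x\varepsilon=\varepsilon a$ and $\eta x=\theta\eta$.

This equivalence need not be pointed, so we correct it. Put
$\kappa=\iota'-x\iota$. Then
\[
\kappa\varepsilon=\varepsilon(P\iota'-a\circ P\iota)=0,\qquad
\eta\kappa=(N\iota'-\theta\circ N\iota)\eta=0 .
\]
The first equation gives $\kappa=k_1\eta$ for some $k_1\colon N\to X'$. Since
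$KK^G(N,NX')=KK^G(\C,NX')$, the second gives $\eta k_1=0$. Hence
$\kappa=\varepsilon k\eta$ for some $k\colon N\to PX'$.

We claim that $k=k'\circ N\iota$ for some $k'\colon NX\to PX'$. By
Lemma~\ref{lem:glue}, applied to $\Sigma N$ and $\Sigma NX$, it suffices to
extend each homomorphism $R_C\to\hPhi^C_1(X')$ along
$\iota_*\colon R_C\to\Phi^C_0(X)$. If $f(C)\ne0$, the target is zero. If
$f(C)=0$, then $\iota_*$ is injective, because $\varphi_0^C\iota_*$ is the
inclusion of $R_C$ in $F_C$. The extension then exists because $\hPhi^C_1(X')$
is an injective module. This proves the claim.

Put $x'=x+\varepsilon k'\eta$. Since $\eta\varepsilon=0$, the triple
$(a,x',\theta)$ is still a morphism of triangles, so $x'$ is an equivalence.
Moreover,
\[
x'\iota=x\iota+\varepsilon\,(k'\circ N\iota)\,\eta=x\iota+\kappa=\iota'.
\]
By $(*)$, the two actions are conjugate.

\emph{Surjectivity.} Given a datum, complete $f$ to a triangle
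$Q\to P\xrightarrow{j}Z\to\Sigma Q$. Then $Z\in\cP$, so $Z\simeq PZ$, and
$\hPhi^C_*(Z)$ is computed by \eqref{eq:four}. By Lemma~\ref{lem:glue} there is
a morphism $\xi\colon Y\to\Sigma Z$ for which $\xi_\#$ is given by the maps
$\varphi^C_0$ and $\varphi^C_1$. Complete it to a triangle
\[
Z\to X\to Y\xrightarrow{\ \xi\ }\Sigma Z .
\]
The conditions $\varphi^C_0[1]=1$ say that $\xi e$ and $\Sigma j\circ\delta$, as
morphisms $N\to\Sigma Z$, induce the same maps $R_C\to\hPhi^C_0(Z)$. By
Lemma~\ref{lem:glue} they are equal. Filling in from the triangle
$P\to\C\to N\to\Sigma P$ gives $\iota\colon\C\to X$ compatible with $j$ and $e$.

The object $X$ lies in $\fB^G$. Non-equivariantly, $(X,\iota)$ is isomorphic to
$(Z,j)$, whose pointed $K$-theory is that of $\cO_n$. So by $(*)$ it is an outer
bootstrap action on $\cO_n$. By uniqueness of \eqref{eq:triangle}, we have
$(PX,P\iota)\simeq(Z,j)$ and $(NX,N\iota)\simeq(Y,e)$, with $\delta$
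corresponding to $\xi$. Hence the datum of $X$ is the given one. This proves
(1).

For (2), Lemma~\ref{lem:uct} shows that every family of pointed modules comes
from a pointed object of $\cN$. It also shows that every isomorphism of such
families is induced by an equivalence, and its last assertion shows that this
equivalence is pointed. Finally, $\theta$ enters the equivalence of data only
through the induced maps on $\Phi^C_*$.
\end{proof}

\begin{proof}[Proof of the corollary]
Necessity is clear. The given isomorphisms induce isomorphisms of the pointed
modules $\Phi^C_*$, so for the converse it remains to compare the parts (a) and
(c) of the data.

Suppose that $n-1$ is prime to $|G|$. The class $\omega$ is annihilated by both
numbers, so it vanishes. The augmentation ideal $I$ of $R(G)$ is annihilated by
the regular representation, so $|G|I^k\subseteq I^{k+1}$ for $k\ge1$. Hence
$n-1$ acts invertibly on the completion of $I$. It follows that $f=(n-1)u$ with
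$\dim u=1$. Thus all Euler classes are equivalent, and $f(C)$ is never zero.

Suppose that $n=\infty$, and let $C\in\cC$ be a $p$-group. The map $\varphi_0^C$
is induced by the $R(C)$-linear map $K_0^C(X)\to KK^C(P,X)\cong\hR(C)$, which
sends $[1]$ to $1$. We show that there is only one such map. The cokernel of
$R(C)\to K_0^C(X)$ is $K_0^C$ of the cone of $\iota$. This cone lies in $\cN$,
so the cokernel is $p$-divisible, whereas $\hR(C)\cong\Z\oplus\Z_p^{|C|-1}$ has
no non-zero $p$-divisible subgroup. The map is therefore unique, and the given
isomorphisms intertwine the maps $\varphi^C_0$.
\end{proof}

For a quasi-free action $\alpha^\pi$ with $n<\infty$, the triangle
$\C\xrightarrow{1-[\pi]}\C\to\cO_n$ used in \cite{Gabe} shows that $\omega=0$
and $f=[\pi]-1$. The triangle \eqref{eq:presentation} is its analogue for an
arbitrary action, and comparing such triangles is Gabe's method. The
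construction of \eqref{eq:presentation} used neither outerness nor the bootstrap
condition, so every action of a finite group on $\cO_n$ with $n<\infty$ has an
Euler class. For continuous fields of Cuntz algebras, the role of $1-[E]$ for a
vector bundle $E$ was found by Dadarlat \cite{Dadarlat}. Sogabe \cite{Sogabe}
used Dadarlat--Pennig classes as obstructions to a field coming from a vector
bundle.

The twist $\omega$ does occur. Let $G=\Z/p\times\Z/p$. Each of the $p-1$
non-zero classes $\omega$ has an irreducible projective representation of
dimension $p$. By $(*)$, the cone of the resulting morphism $\C_\omega\to\C$ is
an outer action on $\cO_{p+1}$. These actions are pairwise non-conjugate, and
none of them is quasi-free. Yet all of them have
$K_0^G=R(G)/\Z[\ell^2(G)]$ and $K_1^G=0$, and on each subgroup $C$ of order $p$
all restrict to the quasi-free action of $\C\oplus\ell^2(C)$, up to conjugacy.

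For groups with elements of composite order that is not a prime power, the
theorem is only a reduction to $\cO_2$, and no simple invariant for $\beta$
should be expected. To see why, let $H$ be any finite group and let $N_2$ be the
object $N$ for the group $\Z/2$, so that $N_2\rtimes\Z/2\simeq M_{2^\infty}$. A
pointed object $X\in\fB^H$ with $X\simeq X\otimes M_{2^\infty}$ gives an action
$N_2\otimes X$ of $\Z/2\times H$ on $\cO_2$, and $X$ is recovered as the crossed
product by $\Z/2$. So the classification of actions of $\Z/2\times H$ on $\cO_2$
contains that of outer bootstrap $H$-actions on all $M_{2^\infty}$-stable unital
Kirchberg algebras.

Lemmas~\ref{lem:glue} and~\ref{lem:uct} are not specific to Cuntz algebras. The
first paragraph of the injectivity argument shows that any two objects
$X,X'\in\fB^G$ are equivalent if and only if there are equivalences
$a\colon PX\to PX'$ and $\theta\colon NX\to NX'$ with
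$a_*\rho=\rho\,\theta_*$. What is special about $\cO_n$ is that the free parts
$PX$ can be listed. We do not have such a list for the stabilised algebras
$\cO_n\otimes\mathcal K$ with $2<n<\infty$.

\begin{thebibliography}{99}

\bibitem{AP} J.~F. Adams and S.~B. Priddy, \emph{Uniqueness of $BSO$}, Math.
Proc. Cambridge Philos. Soc. \textbf{80} (1976), 475--509.

\bibitem{AK} Y.~Arano and Y.~Kubota, \emph{A categorical perspective on the
Atiyah--Segal completion theorem in $KK$-theory}, J. Noncommut. Geom.
\textbf{12} (2018), 779--821.

\bibitem{AS} M.~F. Atiyah and G.~B. Segal, \emph{Equivariant $K$-theory and
completion}, J. Differential Geom. \textbf{3} (1969), 1--18.

\bibitem{BS} S.~Barlak and G.~Szab\'o, \emph{Rokhlin actions of finite groups on
UHF-absorbing $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{369} (2017),
833--859.

\bibitem{Dadarlat} M.~Dadarlat, \emph{The $C^*$-algebra of a vector bundle}, J.
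Reine Angew. Math. \textbf{670} (2012), 121--143.

\bibitem{DP1} M.~Dadarlat and U.~Pennig, \emph{A Dixmier--Douady theory for
strongly self-absorbing $C^*$-algebras}, J. Reine Angew. Math. \textbf{718}
(2016), 153--181.

\bibitem{DP2} M.~Dadarlat and U.~Pennig, \emph{Unit spectra of $K$-theory from
strongly self-absorbing $C^*$-algebras}, Algebr. Geom. Topol. \textbf{15}
(2015), 137--168.

\bibitem{Gabe} J.~Gabe, \emph{Classification of quasi-free compact group actions
on Cuntz algebras}, arXiv:2407.12059.

\bibitem{GS} J.~Gabe and G.~Szab\'o, \emph{The dynamical Kirchberg--Phillips
theorem}, Acta Math. \textbf{232} (2024), 1--77.

\bibitem{GI} P.~Goldstein and M.~Izumi, \emph{Quasi-free actions of finite
groups on the Cuntz algebra $\cO_\infty$}, Tohoku Math. J. \textbf{63} (2011),
729--749.

\bibitem{Gomez} J.~M. G\'omez, \emph{On the nonexistence of higher twistings},
arXiv preprint.

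\bibitem{GM} J.~P.~C. Greenlees and J.~P. May, \emph{Generalized Tate
cohomology}, Mem. Amer. Math. Soc. \textbf{113} (1995), no.~543.

\bibitem{Izumi} M.~Izumi, \emph{Finite group actions on $C^*$-algebras with the
Rohlin property}, I, Duke Math. J. \textbf{122} (2004), 233--280; II, Adv. Math.
\textbf{184} (2004), 119--160.

\bibitem{Kohler} M.~K\"ohler, \emph{Universal coefficient theorems in
equivariant $KK$-theory}, Ph.D. thesis, Universit\"at G\"ottingen, 2010.

\bibitem{Lahtinen} A.~Lahtinen, \emph{The Atiyah--Segal completion theorem in
twisted $K$-theory}, Algebr. Geom. Topol. \textbf{12} (2012), 1925--1940.

\bibitem{Meyer} R.~Meyer, \emph{On the classification of group actions on
$C^*$-algebras up to equivariant $KK$-equivalence}, Ann. K-Theory \textbf{6}
(2021), 157--238.

\bibitem{MNa} R.~Meyer and G.~Nadareishvili, \emph{A universal coefficient
theorem for actions of finite groups on $C^*$-algebras}, arXiv:2406.11787.

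\bibitem{MNe} R.~Meyer and R.~Nest, \emph{The Baum--Connes conjecture via
localisation of categories}, Topology \textbf{45} (2006), 209--259.

\bibitem{Sogabe} T.~Sogabe, \emph{A topological invariant for continuous fields
of Cuntz algebras}, Math. Ann. \textbf{380} (2021), 91--117.

\end{thebibliography}
\end{document}
```

Erratum: in the proof of Lemma 2, the sentence beginning "For the right hand side, note that" should read: "For the right hand side, note that $R_C\otimes_{R(C)}R(C')=0$ for each proper subgroup $C'$ of $C$."
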